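# A short proof that proper regular locales are equivalent to proper strongly complete cover spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev proved constructively that proper regular locales are equivalent to proper strongly complete cover spaces. We give a short, self-contained proof. The locale of a cover space $X$ is written down directly: its opens are the families $A$ of subsets of $X$ such that
$$V\in A\iff \{X\setminus V\}\cup A\text{ is a Cauchy cover}.$$
The proof needs no presentation by generators and relations, no induction, no regular filters and no extension theorem. It is valid in every elementary topos.

## 1. Introduction

We prove the main theorem of [6]. All terms are defined in Section 2.

**Theorem** (Isaev [6, Theorem 7.13]). *The functor of points $P:\mathbf{Loc}\to\mathbf{Precov}$ restricts to an equivalence between the category of proper regular locales and the category of proper strongly complete cover spaces.*

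**Previous work.** The only earlier proof I know is Isaev's, which has been formalized in Arend (see [8]). It presents a frame $L(X)$ by a coverage and analyses the generated covering relation by induction. It then shows that $X\to P(L(X))$ is a weakly dense embedding, and inverts this map by an extension theorem [6, Theorem 6.21]. That theorem rests on a theory of strongly regular filters, the lifting of filters along embeddings, and strongly Hausdorff spaces. Completeness of $P(M)$, fullness and faithfulness each receive a further argument.

The main axiom of cover spaces is the local fineness condition of Ginsburg and Isbell [4]. Its classical connection with locales and formal spaces is studied by Isbell [7] and Hohti [5].

**What is new.** The statement is Isaev's. The proof is simplified in two ways.

1. The frame is the set of fixed points of one explicit operator (Section 3). Its joins, its regularity and the recovery of the Cauchy covers are read off from a single identity. This replaces the coverage construction and Lemmas 7.9–7.12 of [6].
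2. Strong completeness is shown to mean that one map of sets is bijective (Section 5). One direction gives the completeness of $P(M)$, and the other gives essential surjectivity. This removes the extension theorem and all its prerequisites.

**Borrowed ideas.** The condition "$\{X\setminus V\}\cup A$ is Cauchy" is the invariant in the induction of [6, Lemma 7.10]. Here it becomes the definition of the frame. Lemma 3 is a known device from the theory of general filters in frames; I associate it with Banaschewski, Hong and Pultr (see [1, 2]). Two instances of its formula occur in [6, Propositions 7.5 and 7.8]. We prove it in full, and no result from these sources is assumed.

The other result highlighted in [6] is that complete cover spaces are reflective. An independent appendix gives a short proof of that as well.

## 2. Definitions

As in [6], we reason in the internal logic of a topos. Power sets are available, but excluded middle and choice are not.

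### Cover spaces

A *family* on a set $X$ is a subset of $\mathcal PX$. A family $A$ *refines* $B$ if each member of $A$ is contained in a member of $B$. We write $V^c=X\setminus V$. Two sets *meet* if their intersection is inhabited.

A *precover space* is a set $X$ with a collection of families, called *Cauchy*, each with union $X$, such that:

- **(CT)** $\{X\}$ is Cauchy.
- **(CE)** A family refined by a Cauchy family is Cauchy.
- **(CG)** If $C$ is Cauchy and $D_U$ is Cauchy for each $U\in C$, then $\{U\cap W: U\in C,\ W\in D_U\}$ is Cauchy.

The morphisms, called *cover maps*, are the functions that pull Cauchy families back to Cauchy families. The space is *proper* if $C$ is Cauchy whenever $C\cup\{\varnothing\}$ is.

Write $V\prec U$ if $\{W: W\text{ meets }V\Rightarrow W\subseteq U\}$ is Cauchy, and $V\prec^sU$ if $\{V^c,U\}$ is Cauchy. Then $V\prec^sU$ implies $V\prec U$, which implies $V\subseteq U$. A *cover space* is a precover space satisfying:

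- **(CR)** If $C$ is Cauchy, so is $\{V:\exists U\in C,\ V\prec U\}$.

A precover space is *strongly regular* if (CR) holds with $\prec^s$ in place of $\prec$. It is then a cover space.

A filter on a cover space is *weakly Cauchy* if it does not contain $\varnothing$ and contains a member of each Cauchy family. Two such filters are *equivalent*, $F\sim G$, if $F\cap G$ is weakly Cauchy. A point $x$ has a principal filter and a neighbourhood filter,
$$\dot x=\{U:x\in U\},\qquad x^\wedge=\{U:\{x\}\prec U\}.$$
The latter is a filter by (CT), (CE) and (CG), and is weakly Cauchy by (CR). Since $x^\wedge\subseteq\dot x$, we have $x^\wedge\sim\dot x$.

A cover space is *separated* if $\dot x\sim\dot y$ implies $x=y$. It is *strongly complete* if it is strongly regular and separated, and every weakly Cauchy filter is equivalent to some $x^\wedge$.

### Locales

A *frame* is a complete lattice in which binary meets distribute over all joins. *Homomorphisms* preserve finite meets and all joins. A locale is a frame, and a locale map $M\to N$ is a homomorphism $N\to M$. A *cover* of a frame is a subset with join $1$.

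Write $b\prec a$ if $\neg b\vee a=1$, where $\neg b$ is the largest element disjoint from $b$. By distributivity, $b\prec a$ implies $b\le a$, and $b\prec a$, $b'\prec a'$ imply $b\wedge b'\prec a\wedge a'$. A frame is *regular* if $a=\bigvee\{b:b\prec a\}$ for all $a$. In that case, for each cover $S$, the set
$$S^-=\{b:\exists a\in S,\ b\prec a\}$$
is again a cover.

A homomorphism $e:M\to\mathcal PX$ has a right adjoint $e_*U=\bigvee\{a:e(a)\subseteq U\}$, which preserves meets. Call $e$ *dense* if $e_*\varnothing=0$, that is, if $e(a)=\varnothing$ implies $a=0$. Let $X_e$ be the set $X$ with
$$C\text{ Cauchy}\iff\bigvee_{U\in C}e_*U=1.$$
Equivalently, $C$ is refined by the image $e[S]$ of some cover $S$ of $M$. This is a precover space. Indeed, $e[S]$ has union $X$, (CT) and (CE) are clear, and (CG) follows from
$$\bigvee_{U\in C}\ \bigvee_{W\in D_U}e_*(U\cap W)=\bigvee_{U\in C}\Big(e_*U\wedge\bigvee_{W\in D_U}e_*W\Big).$$

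A *point* of $M$ is a completely prime filter, or equivalently a homomorphism to the frame $\Omega$ of truth values. There is a homomorphism
$$\varepsilon_M:M\to\mathcal P(\operatorname{pt}M),\qquad \varepsilon_M(a)=\{p:a\in p\}.$$
The locale $M$ is *proper* if $\varepsilon_M$ is dense, and $P(M)$ is by definition $(\operatorname{pt}M)_{\varepsilon_M}$.

A homomorphism $h:N\to M$ induces $P(h):p\mapsto h^{-1}(p)$. For any function $f:\operatorname{pt}M\to\operatorname{pt}N$,
$$f=P(h)\iff f^{-1}\circ\varepsilon_N=\varepsilon_M\circ h,\tag{1}$$
because both sides say that $a\in f(p)\Leftrightarrow h(a)\in p$ for all $a$ and $p$. In particular, $P(h)$ is a cover map.

## 3. The frame of a cover space

Let $X$ be a proper strongly regular cover space. For any family $A$, put
$$A^\circ=\{V\subseteq X:\ \{V^c\}\cup A\text{ is Cauchy}\}.$$
Think of $A^\circ$ as the sets lying well inside the open that $A$ covers. A family is *down-closed* if it contains all subsets of its members.

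**Lemma 1.**

- **(a)** *$A^\circ$ is down-closed and contains $\varnothing$, and $\bigcup A^\circ\subseteq\bigcup A$. If $A$ refines $B$, then $A^\circ\subseteq B^\circ$.*
- **(b)** *$A^\circ=\mathcal PX$ if and only if $A$ is Cauchy.*
- **(c)** *$(A\cap B)^\circ=A^\circ\cap B^\circ$ for down-closed $A$ and $B$.*
- **(d)** *$(\bigcup_iA_i^\circ)^\circ=(\bigcup_iA_i)^\circ$ for any families $A_i$. In particular, $A^{\circ\circ}=A^\circ$.*

*Proof.* (a) If $x\in V\in A^\circ$, then $x$ lies in a member of $\{V^c\}\cup A$, and hence in a member of $A$. The rest follows from (CT) and (CE).

(b) By (a), $A^\circ=\mathcal PX$ if and only if $X\in A^\circ$. This says that $\{\varnothing\}\cup A$ is Cauchy, and $X$ is proper.

(c) The pairwise intersections of members of $\{V^c\}\cup A$ and $\{V^c\}\cup B$ refine $\{V^c\}\cup(A\cap B)$. So (CG) gives $\supseteq$, and (a) gives $\subseteq$.

(d) Fix $V$, and put
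$$E=\{V^c\}\cup\bigcup_iA_i,\qquad E'=\{V^c\}\cup\bigcup_iA_i^\circ.$$
We must show that $E$ is Cauchy if and only if $E'$ is.

If $E$ is Cauchy, so is $\{W:\exists U\in E,\ W\prec^sU\}$. This family refines $E'$, because $W\prec^sV^c$ implies $W\subseteq V^c$, and $W\prec^sU\in A_i$ implies $W\in A_i^\circ$.

Conversely, let $E'$ be Cauchy. For $U\in E'$ put
$$D_U=\{W: U\cap W\text{ is contained in a member of }E\}.$$
If $U=V^c$, then $X\in D_U$. If $U\in A_i^\circ$, then $D_U$ includes the Cauchy family $\{U^c\}\cup A_i$, since $U\cap U^c\subseteq V^c$. So each $D_U$ is Cauchy, and (CG) gives a Cauchy family refining $E$. ∎

**Proposition 2.** *The set $L=\{A:A^\circ=A\}$, ordered by inclusion, is a regular frame. The map $e:L\to\mathcal PX$ given by $e(A)=\bigcup A$ is a dense homomorphism, and $X=X_e$.*

*Proof.* The operator $A\mapsto A^\circ$ is monotone and idempotent. So $L$ is its image, and elements $A_i$ of $L$ have the join $(\bigcup_iA_i)^\circ$. Part (d) now says that, for arbitrary families $A_i$,
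$$\bigvee_iA_i^\circ=\Big(\bigcup_iA_i\Big)^\circ.\tag{2}$$
By (b) and (c), the top of $L$ is $\mathcal PX$ and binary meets are intersections. For $B,A_i\in L$, part (c) gives
$$B\cap\Big(\bigcup_iA_i\Big)^\circ=\Big(\bigcup_i(B\cap A_i)\Big)^\circ.$$
Thus $L$ is a frame.

The map $e$ preserves the top. It preserves binary meets because elements of $L$ are down-closed, and joins because $\bigcup A^\circ\subseteq\bigcup A$. If $e(A)=\varnothing$, then $A\subseteq\{\varnothing\}$, so $A$ lies below every element of $L$. Thus $e$ is a dense homomorphism.

For $A\in L$, part (a) gives $e(A)\subseteq U\Leftrightarrow A\subseteq\{U\}^\circ$. Hence $e_*U=\{U\}^\circ$, and (2) yields
$$\bigvee_{U\in C}e_*U=C^\circ\qquad\text{for every family }C.\tag{3}$$
Together with (b), this says that $X=X_e$.

Finally, let $A\in L$. By (3), $A=\bigvee_{V\in A}e_*V$. For $V\in A=A^\circ$ we have
$$e_*(V^c)\vee A=(\{V^c\}\cup A)^\circ=1,\qquad e_*(V^c)\wedge e_*V=e_*\varnothing=0.$$
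So $e_*V\prec A$, and $L$ is regular. ∎

## 4. A lemma on regular frames

**Lemma 3.** *Let $N$ be a regular frame and $M$ a frame. Suppose that $\varphi:N\to M$ preserves $0$ and finite meets, and takes covers to covers. Then there is exactly one homomorphism $h\le\varphi$. In particular, two comparable homomorphisms $N\to M$ are equal.*

*Proof.* Put $h(a)=\bigvee_{b\prec a}\varphi(b)$. Then $h$ is monotone and $h\le\varphi$. It preserves finite meets, because $1\prec1$ and $\prec$ is compatible with binary meets. It takes covers to covers, because $\bigvee h[S]=\bigvee\varphi[S^-]$.

Let $\psi\le\varphi$ be any map taking covers to covers. We claim that
$$h\Big(\bigvee S\Big)\le\bigvee\psi[S]\qquad\text{for all }S\subseteq N.\tag{4}$$
If $b\prec\bigvee S$, then $\{\neg b\}\cup S$ is a cover, so $\psi(\neg b)\vee\bigvee\psi[S]=1$. Also $\varphi(b)\wedge\psi(\neg b)\le\varphi(b\wedge\neg b)=0$. Hence $\varphi(b)\le\bigvee\psi[S]$, which proves (4).

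Taking $\psi=h$ shows that $h$ preserves joins. If $g\le\varphi$ is a homomorphism, taking $\psi=g$ and $S=\{a\}$ gives
$$h(a)\le g(a)=\bigvee_{b\prec a}g(b)\le h(a).$$
For the last assertion, let $\varphi$ be the larger homomorphism. ∎

## 5. Completeness is bijectivity

**Proposition 4.** *Let $M$ be a regular frame and $e:M\to\mathcal PX$ a dense homomorphism. Then $X_e$ is proper and strongly regular. It is strongly complete if and only if the map*
$$\eta:X\to\operatorname{pt}M,\qquad\eta(x)=\{a:x\in e(a)\},$$
*is bijective.*

*Proof.* Properness follows from $e_*\varnothing=0$. If $b\prec a$, then $\{e(\neg b),e(a)\}$ is Cauchy and $e(\neg b)\subseteq e(b)^c$, so $e(b)\prec^se(a)$. Thus, if $S$ is a cover and $e[S]$ refines $C$, each member of the Cauchy family $e[S^-]$ is $\prec^s$ some member of $C$. This is strong regularity.

Let $F$ be a weakly Cauchy filter. The map $M\to\Omega$ sending $a$ to the truth value of $e(a)\in F$ preserves $0$ and finite meets, and takes covers to covers. By Lemma 3, there is a unique point $\lambda F$ with $e[\lambda F]\subseteq F$. The map $\lambda$ has three properties.

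*(i) $F\sim G$ if and only if $\lambda F=\lambda G$.* If $F\cap G$ is weakly Cauchy, uniqueness gives $\lambda F=\lambda(F\cap G)=\lambda G$. Conversely, let $p=\lambda F=\lambda G$ and let $C$ be Cauchy. Since $p$ is completely prime, $e_*U\in p$ for some $U\in C$. Then $e(e_*U)\in F\cap G$, so $U\in F\cap G$.

*(ii) $\lambda$ is surjective.* For a point $p$, the filter $F=\{U:e_*U\in p\}$ is weakly Cauchy, because $e_*\varnothing=0$ and $p$ is completely prime. Since $a\le e_*e(a)$, we have $e[p]\subseteq F$, so $p=\lambda F$.

*(iii) $\lambda(x^\wedge)=\lambda(\dot x)=\eta(x)$.* The first equality follows from (i), and the second from $e[\eta(x)]\subseteq\dot x$.

By (i) and (iii), $X_e$ is separated if and only if $\eta$ is injective. By (i)–(iii), every weakly Cauchy filter is equivalent to some $x^\wedge$ if and only if $\eta$ is surjective. ∎

## 6. Proof of the theorem

**$P$ restricts as claimed.** Let $M$ be proper and regular. Apply Proposition 4 to $e=\varepsilon_M$. Here $\eta$ is the identity, so $P(M)$ is proper and strongly complete.

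**$P$ is full and faithful.** Let $M$ be proper, $N$ regular, and $f:P(M)\to P(N)$ a cover map. The map
$$\varphi=(\varepsilon_M)_*\circ f^{-1}\circ\varepsilon_N:N\to M$$
preserves finite meets. It preserves $0$ because $M$ is proper, and it takes covers to covers because $f$ is a cover map. For a homomorphism $h:N\to M$,
$$h\le\varphi\iff\varepsilon_M\circ h\le f^{-1}\circ\varepsilon_N\iff\varepsilon_M\circ h=f^{-1}\circ\varepsilon_N\iff P(h)=f.$$
The three steps use the adjunction, the last assertion of Lemma 3, and (1). By Lemma 3, exactly one such $h$ exists.

**$P$ is essentially surjective.** Let $X$ be proper and strongly complete. By Proposition 2, $X=X_e$ for a dense homomorphism $e:L\to\mathcal PX$ with $L$ regular. By Proposition 4, $\eta:X\to\operatorname{pt}L$ is bijective. Since $\eta^{-1}(\varepsilon_L(a))=e(a)$, this bijection identifies $e$ with $\varepsilon_L$. Hence $L$ is proper and $X\cong P(L)$. ∎

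## Appendix. The completion theorem

This appendix is not used above. It reproves [6, Theorem 5.12 and Corollary 5.13], which concern arbitrary cover spaces. For the classical counterpart in nearness spaces, see [3]. We use the traditional construction by equivalence classes of Cauchy filters. This avoids the regular representatives and the lifting of filters used in [6].

A *Cauchy filter* is a weakly Cauchy filter whose members are inhabited. A cover space is *complete* if it is separated and every Cauchy filter is equivalent to some $x^\wedge$. A cover map is an *embedding* if every Cauchy family on its domain is refined by the preimage of a Cauchy family. It is *dense* if its image meets every neighbourhood of every point.

**Theorem** (Isaev). *Every cover space $X$ has a dense embedding $\iota:X\to\widehat X$ into a complete cover space, through which every cover map from $X$ to a complete cover space factors uniquely. Thus complete cover spaces form a reflective subcategory of cover spaces.*

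*Proof.* For Cauchy filters on any cover space we have, as in [6, Section 4],
$$F\sim G,\quad V\in F,\quad V\prec U\quad\Longrightarrow\quad U\in G.\tag{5}$$
Indeed, some $W\in F\cap G$ satisfies "$W$ meets $V\Rightarrow W\subseteq U$", and $W\cap V\in F$ is inhabited. By (5) and (CR), $\sim$ is transitive.

Write $F\to x$ if $F\sim\dot x$, or equivalently $F\sim x^\wedge$. Limits in a separated space are unique. A cover map $g$ acts on filters by $gF=\{U:g^{-1}U\in F\}$, and this preserves Cauchy filters, equivalence and limits.

*The space.* Let $\widehat X$ be the set of classes $[F]$ of Cauchy filters. For $U\subseteq X$, let $\widehat U$ be the set of classes all of whose filters contain $U$. The map $U\mapsto\widehat U$ preserves finite intersections, and $U$ is inhabited if $\widehat U$ is. By (5),
$$V\in F,\quad V\prec U\quad\Longrightarrow\quad[F]\in\widehat U.\tag{6}$$
Call a family $D$ on $\widehat X$ Cauchy if $D^\flat=\{U:\exists S\in D,\ \widehat U\subseteq S\}$ is Cauchy. Equivalently, $D$ is refined by $\widehat C=\{\widehat U:U\in C\}$ for some Cauchy $C$. Such families have union $\widehat X$ by (CR) and (6). Axioms (CT) and (CE) are clear.

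For (CG), let $E=\{S\cap T:S\in D,\ T\in D_S\}$ with $D$ and all $D_S$ Cauchy. For $U\in D^\flat$, the family $\{W:U\cap W\in E^\flat\}$ is Cauchy, since it includes $(D_S)^\flat$ whenever $\widehat U\subseteq S\in D$. So $E^\flat$ is Cauchy by (CG) in $X$.

If $\widehat W$ meets $\widehat V$, then $W$ meets $V$. So $V\prec U$ implies $\widehat V\prec\widehat U$, which gives (CR).

*Completeness.* If every $\widehat C$ has a member containing both $[F]$ and $[G]$, then $F\sim G$. So $\widehat X$ is separated. Let $\Phi$ be a Cauchy filter on $\widehat X$. Then $F=\{U:\widehat U\in\Phi\}$ is a Cauchy filter on $X$. For each Cauchy $C$ there are $V\in F$ and $U\in C$ with $V\prec U$, and then $[F]\in\widehat U\in\Phi$. Hence $\Phi\to[F]$.

*The embedding.* Put $\iota(x)=[\dot x]$. We always have $\iota^{-1}\widehat U\subseteq U$, and (6) gives $V\subseteq\iota^{-1}\widehat U$ whenever $V\prec U$. So $\iota$ is a cover map and an embedding.

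For any Cauchy filter $F$ and Cauchy family $C$, take $V\in F$ and $U\in C$ with $V\prec U$. Then $[F]\in\widehat U\in\iota F$, so $\iota F\to[F]$. By (5), every neighbourhood of $[F]$ belongs to $\iota F$, and therefore meets the image of $\iota$. So $\iota$ is dense.

*The universal property.* Let $g:X\to Z$ be a cover map with $Z$ complete. Since $\iota F\to[F]$, any cover map $\widehat g$ with $\widehat g\iota=g$ must satisfy $\widehat g[F]=\lim gF$. This formula does define a function with $\widehat g\iota=g$.

If $V\prec U$ in $Z$ and $V\in gF$, then $\lim gF\in U$ by (5). Hence $\widehat{g^{-1}V}\subseteq\widehat g^{-1}U$. Since $g$ is a cover map and $Z$ satisfies (CR), it follows that $\widehat g$ is a cover map. ∎
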